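# Best Responses Suffice: Solving Low-Rank Games in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a zero-sum game of rank $r$ can be solved exactly, in time polynomial in $r$ and the bit length of the payoffs, using only payoff queries and the players' best-response oracles. Both players may have exponentially many strategies. No factorization of the game and no description of a strategy polytope is needed. This is the access model of the double oracle algorithm, which can take exponential time on such games. It follows that non-additive security games with a sparse benefit function can be solved from best responses, for arbitrary strategy spaces and costs. The method also gives exact coarse correlated equilibria of general-sum games. If one oracle is exact, any approximation guarantee of the other carries over to the solution. If both have a small constant error, exponential time is necessary.

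## 1. Introduction

In the non-additive security game of Wang, Liu and Shroff [1], an attacker chooses a set $A$ of targets and a defender chooses a set $D$. Their payoffs are

$$B(A\setminus D)-C_a(A)\qquad\text{and}\qquad -B(A\setminus D)-C_d(D).$$

The authors show that the game is strategically zero-sum, and that it has low rank when the utilities have few nonzero Möbius coefficients. They then solve it using an oracle that maximizes *arbitrary* linear functions over a lifted strategy polytope.

Such an oracle can be much harder to implement than a best response. If a player chooses a cut and the opponent's play induces nonnegative edge costs, then a best response is a minimum cut, whereas the oracle must solve maximum cut. The authors themselves remark that results about best responses do not readily transfer to equilibria. The underlying question concerns all large games:

> If a zero-sum game has low rank and both players can compute best responses, can an equilibrium be computed in polynomial time?

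We show that it can.

### 1.1 Previous results

**One player has few strategies.** The ellipsoid method then solves the game from the other player's best responses [4, 5]. This setting includes Xu's single-target security games [3], and the non-additive games of Wang and Shroff [2] with a constant number of attacked targets.

**Both players have many strategies, and the geometry is known.** Polynomial algorithms exist given an explicit bilinear representation and separation or linear optimization over strategy polytopes [6, 7, 8]. Farina and Pipis [8] need a separation oracle for only one player and "good enough" responses for the other. Oracle-efficient online learning gives bounds polynomial in $1/\varepsilon$ when suitable perturbations are supplied [9].

**Only best responses and payoffs are available.** This is the setting of the double oracle algorithm [10], widely used in security games [11] and multi-agent reinforcement learning [12].

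- General $N\times N$ games require time $\tilde\Omega(\sqrt N)$, as shown by Hazan and Koren [13].
- Assos et al. [14] give upper bounds exponential in Littlestone-type or threshold dimensions.
- Zhang and Sandholm [15] show that, with adversarial tie-breaking, double oracle takes $2^{\Omega(k)}$ iterations on game trees of size $O(k)$. These games have rank $O(k)$.
- Variants with polynomial iteration bounds [16] use the game tree. Recent black-box variants have bounds in terms of the number of strategies eventually generated [17].

We know of no previous algorithm in this model that is polynomial in the rank and $\log(1/\varepsilon)$.

### 1.2 Model

A zero-sum game is a matrix $M:X\times Y\to\mathbb Q$, with $X$ and $Y$ finite. The row player maximizes. Mixed strategies are explicit lists of pure strategies with rational probabilities. Write

$$\operatorname{gap}(p,q)=\max_x M(x,q)-\min_y M(p,y).$$

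An algorithm is given one pure strategy of each player and three oracles:

- The *payoff oracle* returns $M(x,y)$.
- The *row oracle*, given a mixed strategy $q$, returns a maximizer of $M(\cdot,q)$.
- The *column oracle*, given a mixed strategy $p$, returns a minimizer of $M(p,\cdot)$.

Ties may be broken adversarially. An oracle has *error* $\delta$ if its answers are within $\delta$ of optimal. Running times count an oracle's work as one step, and may depend polynomially on the lengths of strategy names and payoffs. Our algorithms use only strategies that they were given or that an oracle has returned.

### 1.3 New results

**Theorem 1.** *Let $M$ have rank at most $r$, where $r\ge1$, and let the oracles be exact. There are deterministic algorithms, which need not know $r$, with the following guarantees.*

*(a) If $|M|\le1$ entrywise and $0<\varepsilon\le1/2$, a pair with gap at most $\varepsilon$ is found in time $\operatorname{poly}(r,\log(1/\varepsilon))$. One best-response oracle is called $O(r\log(r/\varepsilon))$ times, and the other $O(r^2\log^3(r/\varepsilon))$ times.*

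*(b) If $M$ has integer entries of absolute value at most $U$, an exact equilibrium is found in time $\operatorname{poly}(r,\log U)$.*

Theorem 1 follows from a stronger statement in which the row oracle is arbitrary.

**Theorem 2.** *Let $|M|\le1$, $\operatorname{rank}M\le r$, $0<\varepsilon\le 1/2$ and $\ell=\log(r/\varepsilon)$. Let $g$ be any procedure that maps mixed column strategies to rows. Given $r$ and $\varepsilon$, a deterministic algorithm makes $T=O(r\ell)$ calls $x_t=g(q_t)$ and $O(r^2\ell^3)$ calls to the column oracle. It runs in time $\operatorname{poly}(r,\ell)$ and outputs a distribution $p$ on $x_1,\dots,x_T$ with*

$$\min_{y\in Y}M(p,y)\ \ge\ \min_{t\le T}M(x_t,q_t)-\varepsilon .$$

*For an absolute constant $c>0$, this remains true if the column oracle has error $c\varepsilon/(r\ell)$ and $M$ is only within $c\varepsilon/(r\ell)^{3/2}$, entrywise, of a matrix of rank at most $r$.*

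For example, suppose that $M\ge0$ and $g$ is an $\alpha$-approximate best response. Then $\min_yM(p,y)\ge\alpha\max_xM(x,q_t)-\varepsilon$ for the minimizing $t$.

For security games, let $B^c(W)=\sum_{V\subseteq W}(-1)^{|W\setminus V|}B(V)$ denote the Möbius coefficients of $B$, called common utilities in [1].

**Corollary 3.** *Consider a non-additive security game on $n$ targets with integer utilities bounded by $U$, in which $B$ has $s$ nonzero Möbius coefficients. Both cost functions and both families of feasible sets may be arbitrary. Given oracles for utilities and best responses, an exact Nash equilibrium can be computed in time $\operatorname{poly}(n,s,\log U)$. The coefficients and their locations need not be known.*

**Corollary 4.** *Consider a $k$-player game with integer utilities bounded by $U$. Suppose each player's payoff matrix, with own strategies as rows and opponents' profiles as columns, has rank at most $r$. Suppose we can evaluate expected utilities under product distributions, and compute each player's best response to a listed distribution over opponents' profiles. Then an exact coarse correlated equilibrium can be computed in time $\operatorname{poly}(k,r,\log U)$.*

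For constant $k$, payoff queries suffice to evaluate the expectations. In particular, Corollary 4 covers security games in which the players have different sparse benefit functions.

The tolerances in Theorem 2 must be polynomially small in $r$.

**Theorem 5.** *There is a constant $c>0$ such that, if $\delta\le1/4$ and $\delta^2r\ge1/c$, any randomized algorithm that achieves gap $1/2$ with probability $1/2$ needs time $\exp(c(\delta^2r)^{1/3})$. This holds for payoffs in $[-1,1]$ in each of two settings:*

*(a) $M$ has rank at most $r$ and both best-response oracles have error $\delta$;*

*(b) the oracles are exact and $M$ is within $\delta$ of a matrix of rank at most $r$.*

### 1.4 The idea

A cutting-plane method queries the center of a region containing the solution. Here that center need not be a mixed strategy, and we have no oracle that tells us whether it is one. We do not even have coordinates.

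We therefore take the largest inscribed ellipsoid *whose center is a mixed strategy*. As coordinates for a row, we use its payoffs against earlier centers. Three facts make this work.

1. The ellipsoid can only grow when the center does better against every known row. The dual multipliers of the centering problem are therefore nonnegative, and ordinary best responses suffice to solve it.
2. A cut through the center still shrinks the best ellipsoid by a constant factor. The proof needs only that the midpoint of two allowed centers is allowed.
3. Low rank limits the number of rounds in which the current coordinates are inadequate.

The second step adapts the method of inscribed ellipsoids of Tarasov, Khachiyan and Erlikh [18]. The third is a determinant argument familiar from linear bandits [19]. Subgames in which only one player is restricted also appear in anytime double oracle [20].

## 2. Two lemmas

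Vector norms are Euclidean and matrix norms are operator norms.

### 2.1 Games with few rows

We use Vaidya's cutting-plane method [21] in the following form. Given $n$ and $0<\rho\le1/2$, it proposes points $z_1,z_2,\ldots\in\mathbb R^n$ and receives a nonzero vector $v_k$ after each proposal. After $O(n\log(n/\rho))$ proposals and polynomial time, the set

$$\{z\in[-1,1]^n:\langle v_k,z-z_k\rangle\ge0\text{ for all }k\}$$

contains no ball of radius $\rho$. The ellipsoid method [4] can be used instead, with an extra factor $n$ in the number of proposals. The next lemma is a standard consequence.

**Lemma 6.** *Consider a game with $m\ge2$ listed rows, any set of columns, and payoffs in $[-W,W]$ that can be computed to any accuracy. Suppose it has a column oracle with error $\xi$, where $0<\xi\le W$. A pair with gap at most $4\xi$ can be found with $O(m\log(mW/\xi))$ oracle calls in polynomial time. Its probabilities have bit length $\operatorname{poly}(m,\log(W/\xi))$.*

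*Proof.* Parametrize row distributions by their first $m-1$ coordinates and run Vaidya's method with $\rho=\xi/(4mW)$. At a point outside the simplex, use a violated facet as the cut. At a distribution $w_k$, call the oracle and round the returned payoff vector, with error at most $\xi$, to a vector $c_k\in[-W,W]^m$ on a grid of spacing $\Theta(\xi)$. Use the cut $\langle c_k,w\rangle\ge\langle c_k,w_k\rangle$. If all entries of $c_k$ are equal, stop.

Let $\beta=\max_k\langle c_k,w_k\rangle$. The maximizing $w_k$ guarantees at least $\beta-2\xi$ against every column.

We claim that the game with columns $c_k$ has value at most $\beta+\xi$. This is clear if we stopped early. Otherwise, suppose that $w^*$ guarantees more, and put $\lambda=\xi/(2W)$. For every distribution $w$, the point $(1-\lambda)w^*+\lambda w$ earns at least $\beta$ against every $c_k$, so it survives all cuts. These points contain a ball of radius $\lambda/(2m)=\rho$, a contradiction.

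Solve the game with columns $c_k$ by linear programming. Its optimal column mixture concedes at most $\beta+2\xi$ in the original game. ∎

### 2.2 Merging two ellipsoids

For positive definite $P$, write $\|b\|_P=\sqrt{b^\top Pb}$.

**Lemma 7.** *Let $0\prec P,P'\preceq I$, and let $h$ satisfy $h^\top P'^{-1}h\ge1$. There is a positive definite $P''$ such that:*

1. $P''\preceq(1+\|h\|^2/8)I$;
2. $\det P''\ge1.1\sqrt{\det P\det P'}$;
3. *if $\|b\|_P\le\sigma$, $\|b\|_{P'}\le\sigma'$ and $\sigma'-\sigma=\langle b,h\rangle$, then $\|b\|_{P''}\le(\sigma+\sigma')/2$.*

*Proof.* Write $P=RR^\top$ and $P'=RD^2R^\top$, where $D$ is diagonal with positive entries $d_j$. Define

$$P_1=R\Big(\frac{I+D}{2}\Big)^2R^\top,\qquad P_2=RDR^\top+\frac{hh^\top}4,\qquad P''=\frac{P_1+P_2}2 .$$

For (3), put $z=R^\top b$, so that $\|z\|\le\sigma$ and $\|Dz\|\le\sigma'$. Then $\|b\|_{P_1}=\|z+Dz\|/2\le(\sigma+\sigma')/2$. Also

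$$\|b\|_{P_2}^2=\langle z,Dz\rangle+\frac{(\sigma'-\sigma)^2}{4}\le\sigma\sigma'+\frac{(\sigma'-\sigma)^2}{4}=\Big(\frac{\sigma+\sigma'}2\Big)^2 .$$

Averaging the squared bounds proves (3).

We have $P''=RER^\top+hh^\top/8$, where $E$ is diagonal with entries $e_j=(1+6d_j+d_j^2)/8$. These satisfy $d_j\le e_j\le(1+d_j^2)/2$. Thus $RER^\top\preceq(P+P')/2\preceq I$, which proves (1).

For (2), put $w=R^{-1}h$, so that $\sum_jw_j^2/d_j^2\ge1$. Let $k$ minimize $d_j^2/e_j$. Then $\sum_jw_j^2/e_j\ge d_k^2/e_k$, and

$$\frac{\det P''}{\sqrt{\det P\det P'}}=\Big(\prod_j\frac{e_j}{d_j}\Big)\Big(1+\frac18\sum_j\frac{w_j^2}{e_j}\Big)\ge\frac{e_k}{d_k}+\frac{d_k}8=\frac{6+d_k^{-1}+2d_k}{8}.$$

The last expression is at least $(6+2\sqrt2)/8>1.1$. ∎

## 3. Proof of Theorem 2

### 3.1 Parameters and notation

Put

$$\gamma=\varepsilon/3,\qquad\kappa=10^{-3},\qquad\eta=\kappa\gamma/T,\qquad\Lambda=2T/\gamma .$$

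Choose the integer $T=\Theta(r\ell)$ with a large enough constant that

$$r\ln(1+T^2/\eta^2)\le T/100. \tag{1}$$

In particular $T\ge1000$. We assume that the column oracle has error at most $\eta/16$, and that $M$ is within $\eta/(10\sqrt T)$ of a matrix of rank at most $r$. These assumptions give the tolerances in the theorem.

The algorithm produces mixed strategies $q_1,\dots,q_T$ and rows $x_t=g(q_t)$. Define

$$u_t=\min_{i\le t}M(x_i,q_i),\qquad\theta_t=u_t-\gamma,\qquad a_i^t=\big(M(x_i,q_1),\dots,M(x_i,q_t)\big)\in\mathbb R^t .$$

Let $\mathcal L_t$ be the convex set of lower triangular $t\times t$ matrices with positive diagonal and norm at most 1. On this set, $\varphi(L)=-\ln\det L$ is convex and nonnegative. By Cholesky factorization of $P^{-1}$, every $0\prec P\preceq I$ equals $L^\top L$ for some $L\in\mathcal L_t$. For this $L$ we have $\|Lb\|=\|b\|_P$ and $\varphi(L)=-\frac12\ln\det P$.

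For $\beta\ge0$, a mixed column strategy $q$ and $L\in\mathcal L_t$, call $(q,L)$ **$\beta$-feasible at time $t$** if

$$M(x_i,q)+T\|La_i^t\|\le\theta_t+\beta\qquad\text{for all }i\le t. \tag{2}$$

Geometrically, $q$ is the center of an ellipsoid and $L$ gives its shape. Our potential is

$$\Phi_t=\inf\{\varphi(L):(q,L)\text{ is $0$-feasible at time }t\}.$$

### 3.2 The algorithm

Define an auxiliary game $G_t$ with rows $0,1,\dots,t$. Its columns are the pairs $(y,L)$, where $y\in Y$ and $L\in\mathcal L_t$ has all diagonal entries at least $2^{-T}$. Its payoffs are

$$G_t\big(0,(y,L)\big)=\varphi(L),$$

$$G_t\big(i,(y,L)\big)=\varphi(L)+\Lambda\big(M(x_i,y)+T\|La_i^t\|-\theta_t\big)\qquad(1\le i\le t).$$

**Algorithm.**

1. Let $q_1$ be the given column, and set $x_1=g(q_1)$.
2. For $t=1,\dots,T-1$, solve $G_t$ to gap $\kappa$ by Lemma 6. In the resulting column mixture, let $q_{t+1}$ be the distribution of $y$ and let $L_t$ be the mean of $L$. Set $x_{t+1}=g(q_{t+1})$.
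3. By Lemma 6, solve the game with rows $x_1,\dots,x_T$ and all columns $Y$ to gap $\gamma$. Output its row strategy $p$.

**Implementation.** Step 2 needs a column oracle for $G_t$ with error $\kappa/4$. Against a row distribution $w$, the choices of $y$ and $L$ separate.

To choose $y$, we minimize $\Lambda\sum_{i\ge1}w_iM(x_i,y)$. The weights are nonnegative, so after normalization this is one call to the column oracle of $M$. If they all vanish, any known column will do. The error is at most $\Lambda\eta/16=\kappa/8$.

To choose $L$, we minimize $\varphi(L)+\Lambda T\sum_{i\ge1}w_i\|La_i^t\|$. This is an explicit convex program. Its domain has a polynomial-time membership test, contains the Frobenius ball of radius $1/4$ about $I/2$ in the space of lower triangular matrices, and lies in the ball of radius $\sqrt T$ about 0. The logarithm of the objective's Lipschitz constant is polynomial in $T$. The ellipsoid method [4, Chapter 4] therefore solves it to error $\kappa/8$ in polynomial time, without oracle calls.

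The payoffs of $G_t$ are bounded by $\operatorname{poly}(T/\gamma)$. Each round thus makes $O(T\log(T/\gamma))$ calls to the column oracle, for a total of $O(r^2\ell^3)$. Lemma 6 bounds the support size and the bit length of each $q_t$ independently of earlier rounds. Hence the whole algorithm runs in polynomial time, whether or not the rank assumption holds.

### 3.3 Correctness

We will derive a contradiction from the following hypothesis.

> **(H)** Some mixed strategy $q^\circ$ has $M(x_i,q^\circ)\le u_T-2\gamma$ for all $i\le T$.

This suffices. If (H) is false, the column strategy found in Step 3 concedes more than $u_T-2\gamma$ to some $x_i$. Since the gap in that step is at most $\gamma$, we get $\min_yM(p,y)\ge u_T-3\gamma=u_T-\varepsilon$.

Assume (H) for the rest of this section. Since $u_t$ is nonincreasing,

$$M(x_i,q^\circ)\le\theta_t-\gamma\qquad\text{for all }i,t\le T. \tag{3}$$

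**Claim 1 (the potential is monotone and bounded).** $0\le\Phi_1\le\dots\le\Phi_T\le T/100$.

*Proof.* For $L\in\mathcal L_t$ with $t\ge2$, let $L^-\in\mathcal L_{t-1}$ be obtained by deleting the last row and column. Since $L$ is lower triangular, $L^-a_i^{t-1}$ consists of the first $t-1$ coordinates of $La_i^t$. Also $L_{tt}\le1$. Hence

$$\|L^-a_i^{t-1}\|\le\|La_i^t\|,\qquad\varphi(L^-)\le\varphi(L). \tag{4}$$

Together with $\theta_t\le\theta_{t-1}$, this gives $\Phi_{t-1}\le\Phi_t$.

For the upper bound, note that all vectors $a_i^t$ have norm at most $\sqrt T$ and lie within distance $\eta/10$ of a common subspace of dimension at most $r$. Let $\Pi$ be the orthogonal projection onto it. Put $\zeta=\gamma/(2T^{3/2})$, and choose $L\in\mathcal L_t$ with $L^\top L=\zeta^2\Pi+(I-\Pi)$. Then

$$T\|La_i^t\|\le T(\zeta\sqrt T+\eta/10)\le\gamma .$$

By (3), $(q^\circ,L)$ is 0-feasible. By (1), $\Phi_t\le r\ln(1/\zeta)\le T/100$. ∎

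**Claim 2 (small violations gain little).** *If $(q,L)$ is $\beta$-feasible at time $t$, then $\varphi(L)\ge\Phi_t-T\beta/\gamma$.*

*Proof.* Put $\lambda=\gamma/(\gamma+\beta)$. By (2) and (3), the pair $(\lambda q+(1-\lambda)q^\circ,\lambda L)$ is 0-feasible. Therefore $\Phi_t\le\varphi(L)+t\ln(1+\beta/\gamma)\le\varphi(L)+T\beta/\gamma$. ∎

**Claim 3 (the algorithm finds a near-optimal center).** *For $t<T$, the pair $(q_{t+1},L_t)$ is $\eta$-feasible at time $t$, and $\varphi(L_t)\le\Phi_t+\kappa$.*

*Proof.* Take a 0-feasible pair $(q,L)$ with $\varphi(L)\le\Phi_t+1$. By Claim 1, every diagonal entry of $L$ is at least $\det L\ge2^{-T}$. Playing $y\sim q$ with this fixed $L$ concedes at most $\varphi(L)$ in $G_t$. Hence no row strategy in $G_t$ guarantees more than $\Phi_t$, and the computed column mixture concedes at most $\Phi_t+\kappa$.

Let $\beta\ge0$ be least such that $(q_{t+1},L_t)$ is $\beta$-feasible. The payoffs of $G_t$ are convex in $L$, so

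$$\varphi(L_t)+\Lambda\beta\le\Phi_t+\kappa .$$

This gives the bound on $\varphi(L_t)$. By Claim 2 and $\Lambda=2T/\gamma$, it also gives $T\beta/\gamma\le\kappa$, that is, $\beta\le\eta$. ∎

We next identify the rounds in which our coordinates are adequate. For a matrix $C$, put

$$V(C)=\det(I+CC^\top/\eta^2)=\det(I+C^\top C/\eta^2).$$

Appending a column $z$ multiplies $V(C)$ by $1+z^\top(\eta^2I+CC^\top)^{-1}z$. In particular, appending columns or rows never decreases $V$. Let $V_t$ be its value on the matrix $(M(x_i,q_j))_{i,j\le t}$.

Call $t\in\{2,\dots,T-1\}$ **good** if $V_{t+1}\le2V_{t-1}$, and **bad** otherwise.

**Claim 4 (few rounds are bad).** *At most $0.06\,T$ rounds are bad.*

*Proof.* The singular values $s_1\ge s_2\ge\cdots$ of the final $T\times T$ matrix are at most $T$. The rank assumption and the Eckart–Young theorem give $\sum_{j>r}s_j^2\le T\eta^2/100$. By (1),

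$$\ln V_T\le r\ln(1+T^2/\eta^2)+T/100\le T/50 .$$

Each ratio $V_{t+1}/V_{t-1}$ is at least 1, and the product of these ratios is at most $V_T^2$. So at most $2\log_2V_T\le0.06\,T$ of them exceed 2. ∎

**Claim 5 (good rounds make progress).** *If $t$ is good, then $\Phi_t\ge\Phi_{t-1}+1/12$.*

*Proof.* We work in dimension $t-1$. Put

$$(q,L)=(q_t,L_{t-1}),\qquad(q',L')=(q_{t+1},L_t^-),\qquad b_i=Ta_i^{t-1}\quad(i\le t).$$

By Claim 3 and (4), we have $\varphi(L)\le\Phi_{t-1}+\kappa$, $\varphi(L')\le\Phi_t+\kappa$, and

$$M(x_i,q)+\|Lb_i\|\le\theta_{t-1}+\eta\qquad(i\le t-1), \tag{5}$$

$$M(x_i,q')+\|L'b_i\|\le\theta_t+\eta\qquad(i\le t). \tag{6}$$

*Step 1: express $q-q'$ in the current coordinates.* Let $C$ be the $t\times(t-1)$ matrix with rows $a_1^{t-1},\dots,a_t^{t-1}$. Let $z$ be either $(M(x_i,q))_{i\le t}$ or $(M(x_i,q'))_{i\le t}$. Since $t$ is good,

$$V([C\ z])\le V_{t+1}\le2V_{t-1}\le2V(C).$$

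Thus $w=(\eta^2I+CC^\top)^{-1}z$ satisfies $z^\top w\le1$. With $\alpha=C^\top w$,

$$z=C\alpha+\eta^2w,\qquad\|\alpha\|^2+\eta^2\|w\|^2=z^\top w\le1 .$$

So $\|\alpha\|\le1$ and $\|z-C\alpha\|\le\eta$. Subtract the vector $\alpha$ for $q'$ from the one for $q$, and divide by $T$. This gives a vector $h$ with $\|h\|\le2/T$ and

$$\big|M(x_i,q)-M(x_i,q')-\langle b_i,h\rangle\big|\le2\eta\qquad(i\le t). \tag{7}$$

*Step 2: the centers are far apart.* By definition, $M(x_t,q)\ge u_t=\theta_t+\gamma$. Applying (6) and (7) with $i=t$ gives

$$\langle b_t,h\rangle\ge\|L'b_t\|+\gamma-3\eta>\|L'b_t\| .$$

Put $P=L^\top L$ and $P'=L'^\top L'$. By Cauchy–Schwarz, $h^\top P'^{-1}h\ge1$. Let $P''$ be given by Lemma 7, and choose $L''\in\mathcal L_{t-1}$ with

$$L''^\top L''=\frac{P''}{1+\|h\|^2/8}.$$

The rescaling increases $\varphi$ by at most $T\|h\|^2/16\le1/(4T)\le\kappa$. By Lemma 7(2),

$$\varphi(L'')\le\frac{\Phi_{t-1}+\Phi_t}2+2\kappa-\frac{\ln1.1}2. \tag{8}$$

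*Step 3: the merged ellipsoid fits at the midpoint.* For $i\le t-1$, put

$$\sigma_i=\theta_{t-1}+\eta-M(x_i,q),\qquad\sigma_i'=\theta_{t-1}+\eta-M(x_i,q').$$

By (5), (6) and $\theta_t\le\theta_{t-1}$, we have $\|b_i\|_P\le\sigma_i$ and $\|b_i\|_{P'}\le\sigma'_i$. By (7), increasing one of these two numbers by at most $2\eta$ makes $\sigma_i'-\sigma_i$ exactly $\langle b_i,h\rangle$. In terms of the original numbers, Lemma 7(3) gives

$$\|L''b_i\|\le\frac{\sigma_i+\sigma_i'}2+\eta=\theta_{t-1}+2\eta-M\Big(x_i,\frac{q+q'}2\Big).$$

The midpoint $(q+q')/2$ is a mixed strategy. Together with $L''$, it is therefore $2\eta$-feasible at time $t-1$. Claim 2 gives $\varphi(L'')\ge\Phi_{t-1}-2\kappa$. Comparing with (8),

$$\Phi_t-\Phi_{t-1}\ge\ln1.1-8\kappa>1/12 .\qquad∎$$

By Claims 1 and 5, at most $0.12\,T$ rounds are good. With Claim 4, this gives $T-2\le0.18\,T$, which is false. So (H) fails, and Theorem 2 is proved. ∎

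## 4. Equilibria

### Proof of Theorem 1

**(a)** Apply Theorem 2 with the row oracle as $g$. Then $M(x_t,q_t)=\max_xM(x,q_t)$, so $\operatorname{gap}(p,q_t)\le\varepsilon$ for the minimizing $t$.

**(b)** We first show that the value of every subgame of $M$ is a rational number with denominator at most

$$Q=\big((r+1)(2U+1)\big)^{r+2}.$$

Add $U+1$ to all entries of the subgame. The resulting matrix $M^+$ has rank at most $r+1$ and entries in $[1,2U+1]$. The reciprocal of its value is

$$\min\{\mathbf 1^\top z:\ z\ge0,\ (M^+)^\top z\ge\mathbf 1\}.$$

At an optimal vertex, the nonzero part of $z$ equals $(K^\top)^{-1}\mathbf 1$ for a nonsingular square submatrix $K$ of $M^+$. The order of $K$ is at most $r+1$. The value is therefore $\det K/(\mathbf 1^\top\operatorname{adj}(K)\mathbf 1)$. Its denominator is at most $(r+1)^2\,r!\,(2U+1)^r\le Q$.

Let $v$ be the value of $M$. Apply Theorem 2 to $M/U$ with $\varepsilon=1/(2UQ^2)$, using the row oracle as $g$. Let $v_S$ be the value of the subgame with rows $S=\{x_1,\dots,x_T\}$ and all columns. Each $M(x_t,q_t)$ is at least $v$, so

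$$v-\frac1{2Q^2}\le v_S\le v .$$

Both values have denominator at most $Q$, so $v_S=v$.

Now maximize $\tau$ over distributions $p$ on $S$, subject to $M(p,y)\ge\tau$ for all $y\in Y$. This linear program has at most $T+1$ variables and integer coefficients bounded by $U$. The column and payoff oracles provide exact separation. By the equivalence of separation and optimization for rational polyhedra [4, Theorem 6.4.9], it can be solved exactly in polynomial time. This gives an optimal row strategy. Exchanging the players gives an optimal column strategy.

If $r$ is unknown, try $r=1,2,4,\ldots$ in either part. After each run, compute the gap using one call to each best-response oracle, and stop when it is as required. ∎

### Proof of Corollary 3

As in [1], set

$$M(A,D)=B(A\setminus D)-C_a(A)+C_d(D).$$

Each player's payoff in this zero-sum game differs from the original payoff by a term that depends only on the opponent. So the two games have the same best responses and the same equilibria. Möbius inversion gives

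$$B(A\setminus D)=\sum_WB^c(W)\,\mathbf 1[W\subseteq A]\,\mathbf 1[W\cap D=\varnothing].$$

Each summand has rank at most one, as does each cost term. Hence $\operatorname{rank}M\le s+2$ for any feasible families, and Theorem 1(b) applies. ∎

### Proof of Corollary 4

We use the auxiliary game of Hart and Schmeidler [22], following Papadimitriou and Roughgarden and Jiang and Leyton-Brown [23]. Its rows are pure profiles $s$. Its columns are pairs $(j,d)$, where $d$ is a strategy of player $j$. Its payoff is

$$M(s,(j,d))=u_j(s)-u_j(d,s_{-j}).$$

The rank is at most $k(r+1)$. A coarse correlated equilibrium is exactly a row mixture that guarantees 0. One best response for each player implements the column oracle.

Given a column mixture $q$, let $\pi_j$ be its conditional distribution of $d$ given $j$. If $j$ has probability zero, use any known strategy of player $j$. For $s\sim\pi_1\times\dots\times\pi_k$, the expectation of $M(s,q)$ is 0. By fixing the coordinates of $s$ one at a time without decreasing the conditional expectation, we find a profile $g(q)$ with $M(g(q),q)\ge0$.

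Use this $g$ in the proof of Theorem 1(b), with rank bound $k(r+1)$ and entry bound $2U$. We obtain a set $S$ with $v_S\ge-1/(2Q^2)$. The denominator bound forces $v_S\ge0$, and the same linear program finds the equilibrium. ∎

## 5. Limits

### 5.1 Proof of Theorem 5

We combine the game "choose the larger number", also used in [15], with random projection.

Let $N=2^b$. For levels $i,j\in\{0,\dots,N-1\}$, put

$$G(i,j)=\tfrac12-\mathbf 1[j>i].$$

Write levels as $b$-bit strings. If $j>i$, there is exactly one string $w$ such that $w0$ is a prefix of $i$ and $w1$ is a prefix of $j$. Otherwise there is none. So $\mathbf 1[j>i]$ is an inner product of two 0–1 vectors of norm at most $\sqrt b$.

By the Johnson–Lindenstrauss lemma [24], any $2N$ vectors in the unit ball can be mapped to dimension $O(\tau^{-2}\log N)$ while changing all inner products by at most $\tau$. Rescale our vectors, take $\tau=\delta/(4b)$, and round the coordinates. This gives a rational matrix $\tilde G$ within $\delta/2$ of $G$, of rank at most $Cb^3/\delta^2$ for an absolute constant $C$. Take $b=\lfloor(\delta^2r/C)^{1/3}\rfloor$. For small enough $c$, we have $b\ge3$.

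Let $X=Y=\{0,1\}^{3b}$. Assign the levels $1,\dots,N-1$ to distinct, uniformly random nonzero names. All other names have level 0, including the all-zero name given to the algorithm. Payoffs are determined by levels, through $\tilde G$ in setting (a) and through $G$ in setting (b).

On a distribution whose highest level is $k$, both oracles return the name of level $\min(k+1,N-1)$. This is an exact best response in $G$, so it has error at most $\delta$ in $\tilde G$.

Consider an algorithm that runs for at most $N/2$ steps. It writes at most $N/2$ names, counting its output. Call a written name *lucky* if it has positive level and has not been returned by an oracle. Until the first lucky name, the unrevealed positive levels are placed uniformly among at least $N^3-N-1$ unused names. So the probability of any lucky name is at most

$$\frac N2\cdot\frac N{N^3-N-1}\le\frac1N .$$

Without a lucky name, each oracle call raises the highest known level by at most one. The output $p$ then gives no weight to level $N-1$. The top column holds such a $p$ to at most $-1/2+\delta/2$, while the top row earns at least $1/2-\delta/2$ against any $q$. The gap is at least $1-\delta>1/2$.

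Thus success with probability $1/2$ requires more than $N/2=\exp(\Omega((\delta^2r)^{1/3}))$ steps. ∎

### 5.2 Dependence on the rank

For exact solutions with arbitrary costs, low rank is also necessary, for every interaction matrix.

**Proposition 8.** *For every matrix $H$ of rank $r\ge3$, there are costs $c$ and $d$ such that every optimal row strategy of $M(x,y)=H(x,y)-c(x)+d(y)$ uses at least $r-1$ rows.*

*Proof.* Fix $x_0$ and $y_0$. The matrix

$$H'(x,y)=H(x,y)-H(x,y_0)-H(x_0,y)+H(x_0,y_0)$$

has rank at least $r-2$, and vanishes in row $x_0$ and column $y_0$. Choose a nonsingular submatrix of order $r-2$. Let $I$ consist of its rows and $x_0$, and let $J$ consist of its columns and $y_0$. Let $p^*$ and $q^*$ be uniform on $I$ and $J$, and put

$$c(x)=H(x,q^*)+\mathbf 1[x\notin I],\qquad d(y)=-H(p^*,y)+\mathbf 1[y\notin J].$$

With $v=-H(p^*,q^*)$, we have $M(x,q^*)=v-\mathbf 1[x\notin I]$ and $M(p^*,y)=v+\mathbf 1[y\notin J]$. So $(p^*,q^*)$ is an equilibrium.

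Any optimal $p$ is therefore supported on $I$ and earns exactly $v$ against each column of $J$. The vector $z=p-p^*$ has sum zero, and $z^\top H$ is constant on $J$. Hence $z^\top H'=0$ on $J$. By nonsingularity, $z$ vanishes off $x_0$, and so $z=0$. Thus $p=p^*$, which uses $r-1$ rows. ∎

If $H$ is an integer matrix, these costs have denominator $r-1$ and magnitude at most $\max|H|+1$. With Theorem 1(b), this gives a characterization. A family of interaction matrices with polynomially long integer entries can be solved exactly from best responses, in polynomial time, for all costs and with strategies listed explicitly, if and only if its ranks are polynomially bounded.

### 5.3 The number of calls

The bound $O(r\log(r/\varepsilon))$ for the first oracle is optimal up to the $\log r$ term, among deterministic algorithms that use only given or previously returned rows. To see this, let $Y=\{\pm1\}^{r-1}$ and let the rows be affine functions. The row oracle is then a first-order oracle for a piecewise linear convex function on the cube, and the other oracles reveal nothing further. Minimizing such functions to small error $\varepsilon$ requires $\Omega(r\log(1/\varepsilon))$ first-order queries [25].

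We do not know whether the number of calls to *both* oracles can be made nearly linear in $r$.

## References

1. S. Wang, F. Liu, N. Shroff. Non-additive security games. AAAI 2017. arXiv:1603.00749.
2. S. Wang, N. Shroff. Security game with non-additive utilities and multiple attacker resources. 2017. arXiv:1701.08644.
3. H. Xu. The mysteries of security games: equilibrium computation becomes combinatorial algorithm design. EC 2016.
4. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
5. L. Hellerstein, T. Lidbetter, D. Pirutinsky. Solving zero-sum games using best response oracles with applications to search games. arXiv:1704.02657.
6. N. Immorlica, A. T. Kalai, B. Lucier, A. Moitra, A. Postlewaite, M. Tennenholtz. Dueling algorithms. STOC 2011.
7. A. Ahmadinejad et al. From duels to battlefields: computing equilibria of Blotto and other games. *Math. Oper. Res.*, 2019.
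8. G. Farina, C. Pipis. Polynomial-time computation of exact Φ-equilibria in polyhedral games. 2024. arXiv:2402.16316.
9. M. Dudík et al. Oracle-efficient online learning and auction design. *J. ACM*, 2020.
10. H. B. McMahan, G. Gordon, A. Blum. Planning in the presence of cost functions controlled by an adversary. ICML 2003.
11. M. Jain et al. A double oracle algorithm for zero-sum security games on graphs. AAMAS 2011.
12. M. Lanctot et al. A unified game-theoretic approach to multiagent reinforcement learning. NeurIPS 2017.
13. E. Hazan, T. Koren. The computational power of optimization in online learning. STOC 2016.
14. A. Assos, I. Attias, Y. Dagan, C. Daskalakis, M. Fishelson. Online learning and solving infinite games with an ERM oracle. COLT 2023.
15. B. H. Zhang, T. Sandholm. Exponential lower bounds on the double oracle algorithm in zero-sum games. IJCAI 2024.
16. B. Bošanský et al. An exact double-oracle algorithm for zero-sum extensive-form games with imperfect information. *JAIR*, 2014. S. McAleer et al. XDO: a double oracle algorithm for extensive-form games. NeurIPS 2021.
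17. R. Wang, F. Aristi Reina, K. Papadaki. Virtual double oracle: faster convergence by leveraging strategies that were watching all along. NeurIPS 2026. arXiv:2611.22806.
18. S. Tarasov, L. Khachiyan, I. Erlikh. The method of inscribed ellipsoids. *Soviet Math. Doklady*, 1988.
19. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári. Improved algorithms for linear stochastic bandits. NeurIPS 2011.
20. S. McAleer et al. Anytime PSRO for two-player zero-sum games. arXiv:2201.07700.
21. P. Vaidya. A new algorithm for minimizing convex functions over convex sets. *Math. Programming*, 1996.
22. S. Hart, D. Schmeidler. Existence of correlated equilibria. *Math. Oper. Res.*, 1989.
23. C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. *J. ACM*, 2008. A. X. Jiang, K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. *Games Econ. Behav.*, 2015.
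24. W. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemp. Math.*, 1984.
25. A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.
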